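\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\CB}{C^{\Box}_*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ox}{\otimes}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{A cubical model for a tower of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
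Every tower of Serre fibrations of connected spaces is shown to have a cubical model whose chain complex is an iterated twisted tensor product. This complex has a strictly coassociative diagonal, which extends to an action of the Barratt--Eccles operad. For a single fibration, the simplicial base and a Kan model of the fiber can be prescribed arbitrarily. For a homotopy pullback, the same structure is obtained on the two-sided cobar construction. Examples show that in a tower the models of the fibers cannot be prescribed, and that the Barratt--Eccles operad cannot be replaced by the surjection operad.
\end{abstract}
\maketitle

\section{Introduction}

The object of this paper is a cubical model for a whole \emph{tower} of fibrations. Its chain complex is an iterated twisted tensor product of chains of the base and of the fibers. It carries a strictly coassociative diagonal, and this diagonal is part of an $E_\infty$-structure which models the chains of the total space. We make no assumption on fundamental groups, structure groups or finite type.

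The twisted tensor product of Brown \cite{Brown} and Szczarba \cite{Sz} is an additive model of a fibration. Perturbation theory supplies a diagonal on it, also for iterated fibrations, but one that is coassociative only up to homotopy \cite{LS}. Kadeishvili and Saneblidze \cite[Theorem 6.1]{KS} removed this defect for a single fiber bundle over a simply connected base; see also \cite{BM}. They identified the twisted tensor product with the chains of a cubical set and used the Serre diagonal. Franz \cite{Fr2} obtained a strictly coassociative model, with simplicial chains on the fiber, for twisted Cartesian products over any simplicial set. He also pointed out that the proof in \cite{KS} uses a monoidal map $\Sing^I\Omega Y\to\Sing^IG$ whose existence is doubtful. Models of other kinds are given in \cite{DH,GH,RZ2}. For loop spaces, the diagonal of Baues \cite{Baues} was extended to an $E_\infty$-structure by Fresse \cite{Fresse} (over $\mathbb F_2$) and by Medina-Mardones and Rivera \cite{MR}.

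The constructions of \cite{KS} and \cite{Fr2} use the homotopy G-algebra structure on the cochains of the base and return only an algebra, so they cannot be applied a second time. Over a cubical base, Kadeishvili and Saneblidze \cite{KS2} pass to permutahedra and lose associativity. Associativity is also lost for pullbacks. The product of Carlson and Franz \cite{CF} on the two-sided bar construction is not associative, and Franz \cite{Fr3}, remarking that this seems unavoidable, extends it to an $A_\infty$-structure.

Our main result (Theorem \ref{tower}) is as follows. Let
\[
\cdots\to E_2\to E_1\to E_0=Y
\]
be Serre fibrations of path connected spaces, with fibers $F_1,F_2,\dots$, and let $X$ be any reduced simplicial model of $Y$. Then there are cubical models $L_k$ of the fibers and a tower of cubical sets $B_k$, weakly equivalent to the given tower, such that
\begin{equation}\label{iterated}
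\CB(B_k)=\bigl(\cdots(C_*(X)\ox_{t_1}\CB(L_1))\ox_{t_2}\cdots\bigr)\ox_{t_k}\CB(L_k).
\end{equation}
These complexes are coalgebras over the Barratt--Eccles operad $\E$; in particular, they are strictly coassociative. The projections of the tower and the quasi-isomorphisms to $\CB(\Sing^IE_k)$ are strict maps of $\E$-coalgebras. The structure on the bottom stage $C_*(X)$ is the usual one of Berger and Fresse \cite{BF}.

For a single fibration more is true (Theorem \ref{single}). The base $X$ may be any simplicial model, and the fiber may be represented by its own singular cubes or by any other Kan model. This contains a normalized form of the theorem of \cite{KS}, with a proof that avoids the map questioned by Franz. For a homotopy pullback we obtain a cubical model whose chain complex is the two-sided cobar construction (Theorem \ref{pullback}). In the $1$-reduced case of finite type, the two-sided bar construction of cochains is therefore a strictly associative algebra, and even an $\E$-algebra. This product differs from that of \cite{CF}, since it reverses the cup product of one outer factor. The pullback model is also the first stage of our tower.

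Two examples limit what can be asked for. Over the boundary of the $3$-cube, the Hopf fibration has no strictly coassociative twisted tensor product, whatever model of the fiber is used (Proposition \ref{nocubical}). Thus the intermediate fibers in \eqref{iterated} cannot be prescribed. Moreover, a twisted tensor product need not admit any homotopy G-algebra structure with the correct Steenrod square (Proposition \ref{nohga}). The fibers $L_k$ that we construct for a tower are large, and we do not know whether they can be chosen of finite type when the spaces are.

Several ingredients are known. The cubical loop and path constructions come from \cite{Baues,KS}, and their forms for general simplicial sets from \cite{KV,RS,RZ}. The existence part of Theorem \ref{single} is an elementary cubical form of straightening, compare \cite{KV}. Natural $E_\infty$-structures on cubical chains were constructed for other operads in \cite{KM,MR}, and the choice of the Barratt--Eccles operad follows \cite{Fresse}. The higher stages of the tower rest on theorems of Quillen \cite{Quillen} and Thomason \cite{Th}.

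\section{Notation and preliminaries}

Coefficients lie in a commutative ring $R$, and all chains are normalized. A simplicial set is \emph{reduced} if it has one vertex. For a simplex $x$, we write $x_i$ for its $i$th vertex and $x[i,j]$ for its face spanned by $i,\dots,j$.

Let $C$ be a dg coalgebra (dgc) and $V$ a complex. A \emph{twisting cochain} is a map $t:C\to\operatorname{End}(V)$ of degree $-1$ for which
\begin{equation}\label{ttp}
d(c\ox v)=dc\ox v+(-1)^{|c|}c\ox dv-\sum(-1)^{|c'|}c'\ox t(c'')v
\end{equation}
has square zero; equivalently, $dt+td=t\smile t$. The resulting complex is the twisted tensor product $C\ox_tV$.

\subsection{Cubical sets}
Let $\Box$ be the category of posets $[1]^n$ whose morphisms are generated, under composition and product, by the two maps $[1]^0\to[1]$, the map $[1]\to[1]^0$, and the connection $\min:[1]^2\to[1]$. A \emph{cubical set} is a presheaf on $\Box$. Cubes in the image of a degeneracy or a connection are called degenerate. We write $\Box^n$ for the standard cube. The tensor product of cubical sets preserves colimits in each variable, and $\Box^m\ox\Box^n=\Box^{m+n}$.

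We use the following standard facts \cite{Ci,DKLS,Mal}.
\begin{itemize}
\item Every cube is uniquely a degeneration of a nondegenerate cube, and every inclusion is obtained by attaching cubes along their boundaries.
\item Cubical sets form a proper monoidal model category. The cofibrations are the inclusions, the fibrations are the Kan fibrations, and weak equivalences are detected by geometric realization.
\item Realization and the singular cubical set $\Sing^I$ form a Quillen equivalence with spaces.
\end{itemize}
The complex $\CB(K)$ is the cellular chain complex of $|K|$, and $\CB(K\ox L)=\CB(K)\ox\CB(L)$. The complex $\CB(\Box^1)=C_*(\Delta^1)$ has basis $[0],[1],e$, with $de=[1]-[0]$.

For a small category $\Cc$, let $N\Cc$ be its nerve, and let $N^\Box\Cc$ be the cubical set whose $n$-cubes are the functors $[1]^n\to\Cc$. Since $I^n=|N[1]^n|$, a cubical map $\phi:B\to N^\Box\Cc$ induces a continuous map $|\phi|:|B|\to|N\Cc|$.

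\subsection{Cellular functors}
Let $S$ be a simplicial or cubical set. By a \emph{cell} over $S$ we mean a map to $S$ from a standard simplex or cube, respectively. A functor from objects over $S$ to cubical sets or spaces is \emph{cellular} if it preserves colimits and takes inclusions to cofibrations.

\begin{lemma}\label{glue}
Let $\Phi\to\Phi_0$ be a transformation of cellular functors.

{\rm(i)} If it is a weak equivalence on all cells, then it is a weak equivalence on all objects.

{\rm(ii)} Suppose that $\Phi_0$ is contractible on cells, and that $\Phi$ takes all maps between cells to weak equivalences. Then, for every $S'\to S$ and every vertex $v$ of $S'$, the homotopy fiber of $\Phi(S')\to\Phi_0(S')$ over $\Phi_0(v)$ is $\Phi(v)$. In particular, this map is the homotopy pullback of $\Phi(S)\to\Phi_0(S)$.
\end{lemma}

\begin{proof}
Part (i) is the usual induction over skeleta with the gluing lemma. For (ii), the functor $S'\mapsto\hocolim_{\sigma\to S'}\Phi(\sigma)$, with $\sigma$ running over cells, is cellular. By (i) it is weakly equivalent to $\Phi$. The same holds for $\Phi_0$. Our map is therefore equivalent to the projection of this homotopy colimit to the nerve of the indexing category. For a diagram of weak equivalences, the fibers of this projection are its homotopy fibers \cite[IV.5.7]{GJ}.
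\end{proof}

\subsection{The Barratt--Eccles operad}\label{BE}
We recall what is needed from \cite[\S\S1, 2]{BF}. The module $\E(r)_d$ has as a basis the tuples $w=(w_0,\dots,w_d)$ of permutations of $1,\dots,r$, written as words, with $w_i\ne w_{i+1}$. An $\E$-coalgebra $C$ has cooperations $\theta_w:C\to C^{\ox r}$ of degree $d$. The operad $\E$ is an $E_\infty$-operad, and its degree zero part is the associative operad. So $\theta_{(12)}$ is a strictly coassociative diagonal. The Alexander--Whitney diagonal makes $\E$ a Hopf operad. Hence $\E$-coalgebras form a monoidal category, with
\begin{equation}\label{hopf}
\theta_w(a\ox b)=\sum_{k=0}^d\pm\,\theta_{(w_0,\dots,w_k)}(a)\boxtimes\theta_{(w_k,\dots,w_d)}(b).
\end{equation}
Here $\boxtimes$ pairs the $s$th factors for each $s$, and the signs are those of Koszul.

The chains of a simplicial set form a natural $\E$-coalgebra, in which $\theta_{(12)}$ is the Alexander--Whitney diagonal. The chain $\theta_w[0,\dots,p]$ is a signed sum of terms $y_1\ox\cdots\ox y_r$, obtained in two steps.

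First form a table with rows $0,\dots,d$. Row $i$ is a nonempty initial segment of the word obtained from $w_i$ by deleting the letters that stand in a non-final position of an earlier row. Row $d$ is the whole remaining word. Read the table as one sequence $u$. The final entries of rows $0,\dots,d-1$ are exactly those entries of $u$ whose letter occurs again later.

Next cut $[0,\dots,p]$ into consecutive intervals with common end points, one for each entry of $u$. Then $y_s$ is the concatenation of the intervals labeled $s$. It is zero if a vertex is repeated.

\section{The Barratt--Eccles structure on cubical chains}

\begin{lemma}\label{support}
Let $p\ge1$, and let $y_1\ox\cdots\ox y_r$ be a nonzero term of $\theta_w[0,\dots,p]$.

{\rm(i)} If $s$ is the first letter of $w_0$ with $y_s\ne[0]$, then $y_s$ contains the vertex $0$ and has positive dimension.

{\rm(ii)} If $p=1$ and $s$ is the first letter of $w_d$ with $y_s\ne[0]$, then $y_s=e$.
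\end{lemma}

\begin{proof}
(i) The letter $s$ occurs in row $0$. This is clear for $d=0$. For $d>0$, the final letter of row $0$ occurs twice, so its face has at least two vertices. The entries of $u$ before $s$ all label the interval $[0]$. Hence $y_s$ begins with $0$, and it is not $[0]$.

(ii) Exactly one entry of $u$ labels the interval $[0,1]$; call its letter $a$. Earlier entries label $[0]$, and later ones label $[1]$. As no vertex is repeated, $a$ occurs only once, and no letter occurs twice after $a$. So $a$ lies in row $d$. A letter preceding $a$ in $w_d$ has its last occurrence either in an earlier row, or in row $d$ before $a$. In both cases its face is $[0]$. Thus $s=a$.
\end{proof}

\begin{proposition}\label{cubE}
The functor $\CB$ lifts to a monoidal functor from cubical sets to $\E$-coalgebras, with $\CB(\Box^1)=C_*(\Delta^1)$. The cooperation $\theta_{(12)}$ is the Serre diagonal.
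\end{proposition}

\begin{proof}
Give $\CB(\Box^n)=C_*(\Delta^1)^{\ox n}$ the structure \eqref{hopf}. Faces and degeneracies are tensor products of maps induced by simplicial maps, so they preserve it. We show that the connection $\gamma=\min_*$ does too. On each facet of $\Box^2$ it is the identity or a constant map. On the top cell we have $\gamma(e\ox e)=0$, so we must prove that $\gamma^{\ox r}\theta_w(e\ox e)=0$.

Consider a term $\bigotimes_s(y_s\ox y'_s)$ of the $k$th summand of \eqref{hopf}. Let $s$ be the first letter of $w_k$ for which $y_s$ and $y'_s$ are not both $[0]$. By Lemma \ref{support}(ii), $y_s$ is $[0]$ or $e$. By Lemma \ref{support}(i), so is $y'_s$. Since $\gamma$ kills $[0]\ox e$, $e\ox[0]$ and $e\ox e$, the term maps to zero.

Thus $[1]^n\mapsto\CB(\Box^n)$ is a monoidal functor to $\E$-coalgebras. Extend it by colimits, which for coalgebras are formed in complexes. The Serre diagonal \cite{Serre} is by definition the tensor power of the diagonal $e\mapsto[0]\ox e+e\ox[1]$.
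\end{proof}

\section{Truncating twisting functions and twisted Cartesian products}

\subsection{The cubical path category}
For $i\le j$, let $\Box(i,j)$ be the cube with coordinates $t_k$, $i<k<j$. These cubes are the morphism objects of a cubical category $\Om\Delta^p$ with objects $0,\dots,p$. For $i<j<k$, the composition $\Box(i,j)\ox\Box(j,k)\to\Box(i,k)$ inserts $t_j=0$. A monotone map $\alpha$ acts by
\begin{equation}\label{alpha}
(\alpha_*t)_m=\min\{t_k:\alpha(k)=m\},\qquad\min\emptyset=1.
\end{equation}
Extension by colimits gives a cubical category $\Om X$ for every simplicial set $X$ \cite{KV,RZ}.

Attaching a $p$-simplex $x$ to $X$, $p\ge1$, freely adjoins a $(p-1)$-cube $\bar x$ from $x_0$ to $x_p$ along its boundary. Its facet $t_i=1$ is $\overline{\partial_ix}$, and its facet $t_i=0$ is $\overline{x[0,i]}\cdot\overline{x[i,p]}$. The nondegenerate cubes of $\Om X$ are thus the composable words in nondegenerate simplices of positive dimension. For reduced $X$, the algebra $\CB(\Om X)$ is the cobar construction $\Omega C_*(X)$. Its generators correspond to $\bar x$ for $p\ge2$ and to $\bar x-1$ for $p=1$ \cite{RZ}.

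\begin{definition}
A \emph{module} over $\Om X$ is a family of cubical sets $L_v$, $v\in X_0$, with an associative and unital action $\Om X(u,v)\ox L_v\to L_u$. Its \emph{truncating twisting function} $\tau$ assigns to $x\in X_p$, $p\ge1$, the action of $\bar x$,
\[
\tau(x):\Box^{p-1}\ox L_{x_p}\to L_{x_0}.
\]
\end{definition}

For $x\in X_p$, let $T(x)$ be the quotient of $\coprod_{j=0}^p\Box(-1,j)\ox L_{x_j}$ that identifies the two images of each $\Box(-1,i)\ox\Box(i,j)\ox L_{x_j}$. One image is given by composition and the other by $\tau(x[i,j])$. Note that $\Box(-1,j)=\Box^j$ has coordinates $t_0,\dots,t_{j-1}$. Formula \eqref{alpha}, with $\alpha(-1)=-1$, makes $T$ a functor on the simplices of $X$. For $X'\to X$, define the \emph{twisted Cartesian product}
\[
X'\times_\tau L=\colim_{x:\Delta^p\to X'}T(x).
\]
This construction preserves colimits in $X'$.

\begin{proposition}\label{cells}
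{\rm(i)} Attaching a $p$-simplex $x$ to $X'$ attaches $\Box^p\ox L_{x_p}$ to $X'\times_\tau L$ along $\partial\Box^p\ox L_{x_p}$. For $0\le i<p$, the facets are
\begin{equation}\label{facets}
(x,l)|_{t_i=1}=(\partial_ix,\,l),\qquad(x,l)|_{t_i=0}=(x[0,i],\,\tau(x[i,p])l).
\end{equation}
In particular, $X'\mapsto X'\times_\tau L$ is cellular.

{\rm(ii)} The inclusion $L_{x_0}\to T(x)$ is a weak equivalence.

{\rm(iii)} If every edge acts by a weak equivalence, then $T$ takes all maps between simplices to weak equivalences.
\end{proposition}

\begin{proof}
A map out of $T(x)$ is a family of maps $f_j$ on $\Box^j\ox L_{x_j}$, such that $f_j$ restricts on $t_i=0$ to $f_i\circ(1\ox\tau(x[i,j]))$. Given $f_0,\dots,f_{p-1}$, these conditions prescribe $f_p$ on the union $\Lambda$ of the facets $t_i=0$. They do so consistently, because the action is associative. Hence $T(x)$ is obtained from $T(x[0,p-1])$ by attaching $\Box^p\ox L_{x_p}$ along $\Lambda\ox L_{x_p}$. Since $\Lambda$ is contractible, (ii) follows by induction.

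For (i), it suffices to treat $\partial\Delta^p\subset\Delta^p$. A subcomplex $A\subset\Delta^p$ is the colimit of its nondegenerate simplices. So a map out of $A\times_\tau L$ is a family of maps $f_y$, one for each such simplex $y$, whose facets are given by \eqref{facets}. Passing from $\partial\Delta^p$ to $\Delta^p$ adds one map with prescribed facets. The prescriptions agree on intersections. For two facets $t_i=1$, $t_j=1$, this is a simplicial identity. For $t_i=0$, $t_j=0$, it is associativity. For $t_i=0$, $t_j=1$, it is the compatibility of $\tau$ with faces.

For (iii), the cylinder over the edge $(0,j)$ of $x$ is a homotopy from $L_{x_j}\to L_{x_0}\to T(x)$ to the inclusion of $L_{x_j}$. Thus all these inclusions are weak equivalences. Apply this to $\alpha^*x$ and $x$, with $j=\alpha(0)$.
\end{proof}

\subsection{The chain complex}
On chains, we also write $\tau(x)$ for the operator $l\mapsto\tau(x)_*(e^{\ox(p-1)}\ox l)$. Put $t(x)=\tau(x)$ for $p\ge2$, $t(x)=\tau(x)-1$ for $p=1$, and $t(x)=0$ for $p=0$. If $x$ is degenerate, then $t(x)=0$ and the cubes $(x,l)$ are degenerate. By Proposition \ref{cells}(i), the complex $\CB(X\times_\tau L)$ is the sum of the modules $x\ox\CB(L_{x_p})$ over nondegenerate $x$, and
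\[
d(x\ox l)=\sum_{i=0}^{p-1}(-1)^i\bigl(\partial_ix\ox l-x[0,i]\ox\tau(x[i,p])l\bigr)+(-1)^px\ox dl.
\]
This is \eqref{ttp}; the correction of $t$ on edges supplies the last face of $x$. So for reduced $X$,
\begin{equation}\label{chains}
\CB(X\times_\tau L)=C_*(X)\ox_t\CB(L).
\end{equation}

The $\E$-structure on this complex is explicit. Given a face $a$ of $\Box^p$, delete from $0,\dots,p$ the indices where $a$ is $[1]$, and cut the remaining sequence at the indices where $a$ is $[0]$. This gives faces $y_0,\dots,y_m$ of $x$. Put $\chi_x(a\ox l)=y_0\ox\tau(y_1)\cdots\tau(y_m)l$. Then
\[
\theta_w(x\ox l)=\chi_x^{\ox r}\,\theta_w(e^{\ox p}\ox l),
\]
where the right-hand side is expanded by \eqref{hopf}.

Let $\Q X$ be the twisted Cartesian product in which every $L_v$ is a point; this functor appears in \cite{KV,KLW}. Every $X\times_\tau L$ projects to $\Q X$. Define $\psi:[1]^p\to[p]$ by letting $\psi(t)$ be the least $i$ with $t_i=0$, where $t_p=0$ by convention. These maps respect \eqref{alpha} and \eqref{facets}. They induce a natural map $|\Q X|\to|X|$ and, for a category $\Dc$, a natural map $\Q N\Dc\to N^\Box\Dc$.

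\begin{proposition}\label{base}
The map $|\Q X|\to|X|$ is a homotopy equivalence, and $\CB(\Q X)=C_*(X)$ as $\E$-coalgebras.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{cells}(ii) and Lemma \ref{glue}(i). The complexes agree because $t=0$. So $C_*(X)$ receives a second natural structure $\theta'$. We show $\theta'=\theta$ by a uniqueness argument of the kind used in \cite{BrM}.

Let $\sigma=[0,\dots,p]$ with $p\ge1$; the case $p=0$ is trivial. Order the factors of $C_*(\Delta^p)^{\ox r}$ by $w_0$. Let $J$ be spanned by the tensors of faces whose first factor different from $[0]$ contains $0$ and has positive dimension. By Lemma \ref{support}(i), $\theta_w\sigma\in J$.

We also have $\theta'_w\sigma\in J$. Indeed, $\theta'_w\sigma=\psi_*^{\ox r}\theta_w(e\ox e^{\ox(p-1)})$. Apply \eqref{hopf} and Lemma \ref{support}(i) to the coordinate $t_0$. In each term, some factor has $e$ in this coordinate, and all earlier factors have $[0]$. The earlier factors map to $[0]$ or to zero. That factor maps to zero or to a face of positive dimension containing $0$.

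Let $h(y)=[0,y]$ be the cone contraction, let $\eta(y)=\varepsilon(y)[0]$ with $\varepsilon$ the counit, and put $H=\sum_i\eta^{\ox(i-1)}\ox h\ox1^{\ox(r-i)}$. Then $dH+Hd=1$ in positive degrees, and $H$ vanishes on $J$. So $J$ contains no nonzero cycle. By naturality and induction on $p+d$, the difference $\theta_w\sigma-\theta'_w\sigma$ is a cycle in $J$. Hence it is zero.
\end{proof}

In particular, Serre's map $C_*(\Sing Y)\to\CB(\Sing^IY)$ is a quasi-isomorphism of $\E$-coalgebras.

\section{Cubical models for fibrations}

\begin{theorem}\label{single}
Let $E\to Y$ be a Serre fibration and $X\to\Sing Y$ a weak equivalence. For each vertex $v$ of $X$, let $F_v$ be the fiber over $v$, and let $\iota_v:L_v\to\Sing^IF_v$ be a weak equivalence with $L_v$ Kan, for instance the identity. Then there are a truncating twisting function $\tau$ with these fibers and a weak equivalence
\[
f:X\times_\tau L\to\Sing^IE
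\]
which extends the maps $\iota_v$ and covers $\Q X\to\Sing^IY$.
\end{theorem}

\begin{proof}
We construct $\tau$ and $f$ together over the skeleta of $X$, beginning with the $\iota_v$. Let $x$ be a nondegenerate $p$-simplex, $p\ge1$, and put $K=L_{x_p}$. Let $\sqcap\subset\Box^p$ be the union of all facets except the lid $t_0=0$.

The data over the boundary of $x$ determine $\tau(x)$ on $\partial\Box^{p-1}\ox K$. By \eqref{facets} they also determine a map $\sqcap\ox K\to\Sing^IE$, which lies over $x\psi$ and equals $\iota_{x_0}\tau(x)$ on the boundary of the lid. The inclusion $\sqcap\ox K\subset\Box^p\ox K$ is a trivial cofibration, and $\Sing^IE\to\Sing^IY$ is a fibration. So this map extends to a map $f'$ on $\Box^p\ox K$ over $x\psi$. Since $\psi$ collapses the lid to the vertex $0$, the restriction of $f'$ to the lid is a map
\[
\mu:\Box^{p-1}\ox K\to\Sing^IF_{x_0}.
\]

If $\iota_{x_0}$ is the identity, put $\tau(x)=\mu$ and $f_x=f'$. In general, $\iota_{x_0}$ is a weak equivalence of fibrant objects. Hence $\tau(x)$ extends to $\Box^{p-1}\ox K$ in such a way that $\iota_{x_0}\tau(x)$ is homotopic to $\mu$ relative to $\partial\Box^{p-1}\ox K$. Combine this homotopy with the constant homotopy on $\sqcap\ox K$. The result is a fiberwise homotopy of $f'$ on $\partial\Box^p\ox K$. Extend it fiberwise over $\Box^p\ox K$, and let $f_x$ be its end.

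Since $\bar x$ is freely adjoined, $\tau(x)$ extends the action. By Proposition \ref{cells}(i), $f_x$ extends $f$. This completes the construction.

For $X'\to X$, put $\Phi(X')=\Q X'\times_{\Sing^IY}\Sing^IE$. Pullbacks of presheaves preserve colimits and inclusions, so $\Phi$ is cellular. The map $f$ gives a transformation $X'\times_\tau L\to\Phi(X')$. On a simplex $x$, both sides receive a weak equivalence from $L_{x_0}$, by Proposition \ref{cells}(ii) and right properness. By Lemma \ref{glue}(i), $X\times_\tau L\to\Phi(X)$ is a weak equivalence. Finally, $\Phi(X)\to\Sing^IE$ is the pullback of the weak equivalence $\Q X\to\Sing^IY$ along a fibration.
\end{proof}

Combining this with \eqref{chains} and Propositions \ref{cubE} and \ref{base}, we obtain the following.

\begin{corollary}
Suppose $X$ is reduced, let $F$ be the fiber, and write $\CB(-)$ for singular cubical chains. Then there is a commutative diagram of $\E$-coalgebras whose vertical maps are quasi-isomorphisms:
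\[
\begin{CD}
\CB(F)@>>>\CB(E)@>>>\CB(Y)\\
@| @AAA @AAA\\
\CB(F)@>>>C_*(X)\ox_t\CB(F)@>>>C_*(X).
\end{CD}
\]
\end{corollary}

\begin{remark}
Let $E=P\times_GF$ for a principal $G$-bundle $P\to Y$. Then $\tau$ can be chosen with values in $\Sing^IG$, as in \cite{KS}. Choose a point $a_v\in P$ over each vertex. Inductively choose lifts $a_x:I^p\to P$ of $x\psi$, equal to $a_{\partial_ix}$ on $t_i=1$, and to $a_{x[0,i]}\cdot g_{x[i,p]}$ on $t_i=0$ for $i>0$. Define $g_x:I^{p-1}\to G$ by $a_x(0,t)=a_{x_0}g_x(t)$. Since $G$ acts freely, $\bar x\mapsto g_x$ respects the boundary of $\bar x$. So it defines a multiplicative map $\Om X\to\Sing^IG$. Put $f_x(t,l)=[a_x(t),l]$. The last paragraph of the proof above shows that $f$ is a weak equivalence.
\end{remark}

\section{Cubical models for homotopy pullbacks}

Reversing the order of the vertices of simplices and of the coordinates of cubes gives a mirror image of Section 4. For a right $\Om S$-module $M$ and a map $Z\to S$, it produces a cubical set $M\times_\tau Z$. This has one cell $M_{z_0}\ox\Box^q$, with coordinates $t_1,\dots,t_q$, for each nondegenerate $z\in Z_q$. The facet $t_i=1$ is $(m,\partial_iz)$, and the facet $t_i=0$ is $(m\,\tau(z[0,i]),z[i,q])$. The role of $\psi$ is played by the order \emph{reversing} map $\psi':[1]^q\to[q]$, where $\psi'(t)$ is the largest $i$ with $t_i=0$, and $t_0=0$ by convention.

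Given maps $X\xrightarrow{a}S\xleftarrow{b}Z$, put
\[
L_u=\Om S(u,-)\times_\tau Z,\qquad M_v=X\times_\tau\Om S(-,v).
\]
These are a left and a right module over $\Om S$. Since $\ox$ preserves colimits, we can define
\[
W(X,Z)=X\times_\tau L=M\times_\tau Z.
\]
The maps $\psi$ and $\psi'$ give natural projections $\lambda:|W(X,Z)|\to|X|$ and $\rho:|W(X,Z)|\to|Z|$.

\begin{lemma}\label{path}
For every simplicial set $S$ and vertex $v$, the cubical set $S\times_\tau\Om S(-,v)$ is contractible.
\end{lemma}

\begin{proof}
Its nondegenerate cubes are the composable words $(x;y_1,\dots,y_k)$ of nondegenerate simplices ending at $v$, with $\dim y_i>0$. Define the weight of such a cube to be $\dim x+\sum\dim y_i$, and call the cube \emph{upper} if $\dim x>0$. Pair an upper cube with its facet $t_0=0$, which is $(x_0;x,y_1,\dots,y_k)$. This pairs off all nondegenerate cubes except the vertex $(v)$.

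Any other facet of an upper cube deletes a vertex, or cuts a simplex at an inner vertex. It is therefore either an upper cube of the same weight and smaller dimension, or a possibly degenerate image of a cube of smaller weight. Attach the pairs in order of weight, and within each weight in order of dimension. Every step fills open boxes. So the inclusion of $(v)$ is a trivial cofibration.
\end{proof}

\begin{theorem}\label{pullback}
Suppose that the fundamental category of $S$ is a groupoid, for instance that $S$ is Kan or $1$-reduced. Then $\lambda$ and $\rho$, with a suitable homotopy $|a|\lambda\simeq|b|\rho$, exhibit $|W(X,Z)|$ as the homotopy pullback of $|X|\to|S|\leftarrow|Z|$.
\end{theorem}

\begin{proof}
First let $X=S$, with $S$ arbitrary. Every $M_v$ is contractible by Lemma \ref{path}. The mirror of Proposition \ref{cells}(ii) and Lemma \ref{glue}(i) then show that $\rho:|W(S,Z)|\to|Z|$ is a homotopy equivalence.

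Next we show that $\lambda\simeq|b|\rho$ on $|W(S,Z)|$. By naturality it suffices to take $Z=S$. Write $W_S=W(S,S)$, and consider the canonical map
\[
s:\hocolim_{\Delta^p\to S}|W_{\Delta^p}|\to|W_S|.
\]
The straight line homotopy between $\lambda,\rho:|W_{\Delta^p}|\to|\Delta^p|$ is natural in $[p]$. Hence $\lambda s\simeq\rho s$. By the first paragraph, applied to each $\Delta^p$, the map $\rho s$ is a homotopy equivalence. So is $\rho$, and hence so is $s$. Therefore $\lambda\simeq\rho$.

Now use the hypothesis on $S$. A $2$-simplex $x$ gives a homotopy from $\tau(x[0,1])\tau(x[1,2])$ to $\tau(\partial_1x)$. Thus, up to homotopy, the edges act on $L$ through the fundamental category, and so they act by weak equivalences. By Proposition \ref{cells}(iii) and Lemma \ref{glue}(ii), $W(X,Z)\to\Q X$ is the homotopy pullback of $W(S,Z)\to\Q S$. We have just identified the latter map with $|b|$.
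\end{proof}

\begin{corollary}
If $S$ is also reduced, the two-sided cobar construction
\[
C_*(X)\ox_t\Omega C_*(S)\ox_tC_*(Z)
\]
is a natural $\E$-coalgebra, quasi-isomorphic as such to the singular chains of the homotopy pullback. If $S$ is $1$-reduced and $X,S,Z$ have finitely many nondegenerate simplices in each dimension, then the two-sided bar construction $B(C^*(X),C^*(S),C^*(Z))$ is a natural $\E$-algebra modeling its cochains. In particular, it is a strictly associative dg algebra.
\end{corollary}

\begin{proof}
Apply the computation of \eqref{chains} on both sides of $W(X,Z)$, and multiply each basis element ending in $z\in Z_q$ by $(-1)^q$. This identifies $\CB(W(X,Z))$ with the two-sided cobar construction. Under the finiteness hypothesis, its dual is the two-sided bar construction. Now use Theorem \ref{pullback} and Propositions \ref{cubE} and \ref{base}.
\end{proof}

Since $\psi'$ reverses order, the projection to $C_*(Z)$ takes this diagonal to the opposite of the Alexander--Whitney diagonal.

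\section{Cubical models for towers}

\subsection{Twisting along edges}
Let $\phi:B\to N^\Box\Cc$ be a cubical map. For $b\in B_n$ and $t\in[1]^n$, write $b(t)$ for the object $\phi(b)(t)$ of $\Cc$. Put $\one=(1,\dots,1)$. Let $L$ be a functor from $\Cc^\op$ to cubical sets. For $\alpha:[1]^m\to[1]^n$ in $\Box$, the inequality $\alpha\one\le\one$ gives a map $L(b(\one))\to L(b(\alpha\one))$. So $b\mapsto L(b(\one))$ is contravariant on the category of cubes of $B$, and we define the coend
\[
B\times_\phi L=\int^{\,b:\Box^n\to B}\Box^n\ox L(b(\one)).
\]
It preserves colimits in $B$ and projects to $B$. For a constant functor it is $B\ox L$.

Degeneracies and connections preserve $\one$. Hence, in the cubical object $n\mapsto\coprod_{b\in B_n}L(b(\one))$, the degenerate part is exactly the summand indexed by the degenerate $b$. The skeletal filtration therefore builds $B\times_\phi L$ by attaching one copy of $\Box^n\ox L(b(\one))$, along $\partial\Box^n\ox L(b(\one))$, for each nondegenerate $b$. Its facets are
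\[
(b,l)|_{t_i=1}=(d_i^1b,\,l),\qquad(b,l)|_{t_i=0}=(d_i^0b,\,b_i^*l),\qquad1\le i\le n.
\]
Here $b_i$ is the edge of $b$ in direction $i$ that ends at $\one$. In particular, the construction is cellular in $B$.

Suppose that all the $L(c)$ are one and the same cubical set $L$, on which the arrows of $\Cc$ may act nontrivially. The terms of the Serre diagonal of $b$ whose second factor is an edge are $(-1)^{n-i}d_i^0b\ox b_i$. Comparing with \eqref{ttp}, we get
\begin{equation}\label{edgechains}
\CB(B\times_\phi L)=\CB(B)\ox_t\CB(L),
\end{equation}
where $t(b)=b^*-1$ for an edge $b$, and $t=0$ in all other degrees.

\begin{lemma}\label{edgefiber}
If every arrow of $\Cc$ acts by a weak equivalence, then the fibers of $B\times_\phi L\to B$ over the vertices are its homotopy fibers.
\end{lemma}

\begin{proof}
For a cube $b:\Box^n\to B$, the maps $L(b(\one))\to L(b(t))$ induce a map $\Box^n\ox L(b(\one))\to\Box^n\times_\phi L$. It is a weak equivalence by the cell structure and the gluing lemma. Hence the fiber over any vertex maps to $\Box^n\times_\phi L$ by a weak equivalence. So all maps between cubes induce weak equivalences, and Lemma \ref{glue}(ii) applies.
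\end{proof}

\subsection{Rectification with a constant fiber}
To use \eqref{edgechains}, we need a strict functor whose values are isomorphic, and not merely equivalent.

\begin{lemma}\label{stable}
Let $(K_c)$ be a set of homotopy equivalent Kan complexes. There is a contractible Kan complex $J$ such that the products $K_c\times J$ are all isomorphic.
\end{lemma}

\begin{proof}
Let $\kappa$ be an infinite cardinal bounding the number of simplices of each $K_c$. Build $J$ by skeleta. Start with $\kappa$ vertices, and attach $\kappa$ simplices of dimension $n$ along every map from $\partial\Delta^n$ to the $(n-1)$-skeleton. Then $J$ is a contractible Kan complex of cardinality $\kappa$.

Each $K_c$ has a trivial fibration onto its minimal complex, and these minimal complexes are isomorphic \cite[\S I.10]{GJ}. Identify them with one complex $K_{\min}$. Every lifting problem for $\partial\Delta^n\subset\Delta^n$ against $K_c\times J\to K_{\min}$ has exactly $\kappa$ solutions. At most one of them is degenerate, so exactly $\kappa$ are nondegenerate. An isomorphism over $K_{\min}$ between the $(n-1)$-skeleta of $K_c\times J$ and $K_{c'}\times J$ therefore extends to the $n$-skeleta: match the nondegenerate solutions of corresponding problems.
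\end{proof}

For a functor $D$ from $\Cc^\op$ to small categories, let $\Cc\ltimes D$ be its Grothendieck construction. Its objects are the pairs $(c,y)$ with $y\in D(c)$. A morphism $(c,y)\to(c',y')$ consists of $g:c\to c'$ and $y\to g^*y'$. We use two classical results.
\begin{itemize}
\item There is a natural equivalence $|N(\Cc\ltimes D)|\simeq|\hocolim ND|$ over $|N\Cc|$ \cite{Th}.
\item If every $g^*$ is a weak equivalence, then $ND(c)$ is the homotopy fiber of $N(\Cc\ltimes D)\to N\Cc$ over $c$ \cite[\S1, Corollary to Theorem B]{Quillen}.
\end{itemize}

\begin{lemma}\label{rectify}
Let $\Cc$ be connected, and let $Z\to N\Cc$ be a Kan fibration. There is a functor $D$ with the following properties. All the $D(c)$ are one category $\Dc$, all arrows act by weak equivalences, and there is a homotopy equivalence $|N(\Cc\ltimes D)|\to|Z|$ which commutes up to homotopy with the projections to $|N\Cc|$.
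\end{lemma}

\begin{proof}
Put $K_0(c)=Z\times_{N\Cc}N(c\backslash\Cc)$. This is a functor on $\Cc^\op$. Each $N(c\backslash\Cc)$ is contractible, so by right properness all arrows act by weak equivalences.

The $n$-simplices of $H=\hocolim N(c\backslash\Cc)$ are the chains
\[
c_0\to\cdots\to c_n\to c'_0\to\cdots\to c'_n.
\]
The two projections $H\to N\Cc$ are homotopic through the arrows $c_i\to c'_i$. The first is a weak equivalence, hence so is the second. Now $\hocolim K_0$ is the pullback of $Z$ along the second projection. Thus $\hocolim K_0\to Z$ is a weak equivalence which commutes up to homotopy with the projections.

Since $\Cc$ is connected, Lemma \ref{stable} applies to the complexes $\operatorname{Ex}^\infty K_0(c)$. Let $D(c)$ be the category of simplices of $\operatorname{Ex}^\infty K_0(c)\times J$. These categories are isomorphic, and we transport the functor $D$ along chosen isomorphisms with one of them. There are natural weak equivalences $ND\to\operatorname{Ex}^\infty K_0\leftarrow K_0$. Thomason's theorem completes the proof.
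\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{tower}
Let $\cdots\to E_2\to E_1\to E_0=Y$ be a finite or infinite tower of Serre fibrations of path connected spaces, and let $F_k$ be the fiber of $E_k\to E_{k-1}$. Let $X\to\Sing Y$ be a weak equivalence with $X$ reduced. Then there are cubical sets $L_k$ weakly equivalent to $\Sing^IF_k$, a tower of cubical sets
\[
\cdots\to B_2\to B_1\to B_0=\Q X,
\]
and weak equivalences $f_k:B_k\to\Sing^IE_k$ commuting with the projections, such that
\[
\CB(B_k)=\CB(B_{k-1})\ox_{t_k}\CB(L_k)\qquad(k\ge1)
\]
for suitable twisting cochains $t_k$.

Consequently, the iterated twisted tensor products \eqref{iterated} form a tower of $\E$-coalgebras over $C_*(X)$, which maps by quasi-isomorphisms of $\E$-coalgebras to the tower $\CB(\Sing^IE_k)$. In particular, their diagonals are strictly coassociative.
\end{theorem}

\begin{proof}
We identify $f_k$ with its adjoint $|B_k|\to E_k$. For $k\ge1$ we also construct a category $\Cc_k$ and a map $\phi_k:B_k\to N^\Box\Cc_k$ such that $|\phi_k|$ is a homotopy equivalence. At each stage it suffices to find a weak equivalence $|B_k|\to E_k$ which covers $f_{k-1}$ up to homotopy. The covering homotopy property then deforms it to a strict lift $f_k$. In each case $L_k$ will be the homotopy fiber of $B_k\to B_{k-1}$, and hence equivalent to $F_k$.

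\emph{The first stage.} Let $S\subset\Sing Y$ consist of the simplices all of whose vertices lie at the image of the vertex of $X$. It is a reduced Kan complex, and $X\to S\to\Sing Y$ are weak equivalences. Let $\mathcal A$ be the category of simplices of $S\times_{\Sing Y}\Sing E_1$, and put $Z=N\mathcal A$. The last vertex map gives a map $Z\to S$ and a weak equivalence $|Z|\to E_1$ covering $|S|\to Y$. Put
\[
L_1=\Om S\times_\tau Z,\qquad B_1=X\times_\tau L_1=W(X,Z).
\]
Its chains are given by \eqref{chains}. By Theorem \ref{pullback} and its proof, $L_1$ is the homotopy fiber, $\rho$ is a homotopy equivalence, and $|B_1|\xrightarrow{\rho}|Z|\to E_1$ covers $f_0$ up to homotopy.

A cube of $B_1$ ending in $z:[q]\to\mathcal A$ determines a functor to $\mathcal A^\op$: project to the last $q$ coordinates and apply $z\psi'$. These functors define a cubical map $\phi_1:B_1\to N^\Box\Cc_1$ with $\Cc_1=\mathcal A^\op$. Under the identification $|N\mathcal A^\op|=|N\mathcal A|$, we have $|\phi_1|=\rho$.

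\emph{The inductive step.} Suppose $B_k$, $f_k$ and $\phi_k$ are given. Choose a weak equivalence $h:|N\Cc_k|\to E_k$ with $h|\phi_k|\simeq f_k$. Let $Z\to N\Cc_k$ now be the pullback of $\Sing E_{k+1}$ along the adjoint of $h$. Then $|Z|\to E_{k+1}$ is a weak equivalence covering $h$. Take $D$ and $\Dc$ from Lemma \ref{rectify}, and put
\[
\Cc_{k+1}=\Cc_k\ltimes D,\qquad L_{k+1}=\Q N\Dc,\qquad B_{k+1}=B_k\times_{\phi_k}\Q ND.
\]
The chains of $B_{k+1}$ are given by \eqref{edgechains}.

We define $\phi_{k+1}$. Let $b$ be an $n$-cube of $B_k$, and let $l$ be an $m$-cube of $\Q ND(b(\one))$. Through $\psi$, the cube $l$ gives a functor $\hat l:[1]^m\to D(b(\one))$. Send the cube $(b,l)$ to the functor
\[
[1]^n\times[1]^m\to\Cc_{k+1},\qquad(t,s)\mapsto\bigl(b(t),\ b(t\le\one)^*\,\hat l(s)\bigr).
\]
On a morphism $(t,s)\le(t',s')$, its value is the pair formed by $b(t\le t')$ and $b(t\le\one)^*\hat l(s\le s')$. Since $D$ is a strict functor, this assignment respects the relations of the coend. We obtain a commutative square
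\[
\begin{CD}
|B_{k+1}|@>{|\phi_{k+1}|}>>|N\Cc_{k+1}|\\
@VVV @VVV\\
|B_k|@>{|\phi_k|}>>|N\Cc_k|.
\end{CD}
\]
By Lemma \ref{edgefiber} and Quillen's theorem, its map of vertical homotopy fibers is $|\Q N\Dc|\to|N\Dc|$. This is an equivalence by Proposition \ref{base}. Hence $|\phi_{k+1}|$ is a homotopy equivalence. The composite
\[
|B_{k+1}|\to|N\Cc_{k+1}|\to|Z|\to E_{k+1}
\]
is a weak equivalence covering $f_k$ up to homotopy. This completes the induction.

The assertions about $\E$-coalgebras follow from Propositions \ref{cubE} and \ref{base}, since all the maps in question are cubical.
\end{proof}

The theorem applies, for instance, to the Postnikov tower of any connected space. If $E_k$ is nilpotent and of finite type, then by Mandell's theorem \cite{Man} the integral $\E$-algebra dual to \eqref{iterated} determines $E_k$, up to weak equivalence, among such spaces.

\section{Examples}

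\subsection{The intermediate fibers cannot be prescribed}
In this subsection $R$ is a field. Let $B$ be a cubical set, $V$ a nonnegatively graded vector space, and $\varepsilon:V_0\to R$ a nonzero functional. Call a dgc structure on the graded space $\CB(B)\ox V$ \emph{fibered} if
\begin{enumerate}
\item[(a)] $\pi=1\ox\varepsilon$ is a map of dgcs to $\CB(B)$, and $(\pi\ox1)\Delta=\Delta_B\ox1$;
\item[(b)] $v\ox V$ is a subcoalgebra for every vertex $v$.
\end{enumerate}
By the formula for the Serre diagonal, the models \eqref{chains} and \eqref{edgechains} are fibered.

\begin{proposition}\label{nocubical}
For $B=\partial\Box^3$ and any fibered dgc structure, $\pi$ is surjective in homology. Hence no such dgc has the homology of the total space of the Hopf fibration $S^3\to|B|$.
\end{proposition}

\begin{proof}
Let $A\subset M=A\ox V^\vee$ be the dual dg algebras. We construct a cochain retraction $M\to A$.

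The algebra $A$ has a basis of elements $b^*$ dual to the cubes. The vertices give orthogonal idempotents $p_v$ with sum $1$, and $b^*=p_ub^*p_w$ if $b$ has initial vertex $u$ and final vertex $w$. By (a), left multiplication by $A$ on $M$ is the standard one. By (b), each $p_v$ is central modulo $A^{>0}M$.

Filter $M$ by the right ideals $A^{\ge n}M$, and put $M_{uw}=p_uMp_w$. The associated graded of $M_{uw}$ is then the sum of the spaces $b^*\ox V^\vee$ over the cubes $b$ from $u$ to $w$. There is at most one such cube. So $M_{uw}=0$ if there is none, and otherwise $m\mapsto b^*m$ is a bijection $M_{ww}\to M_{uw}$. Also, $M_{ww}\cong V^\vee$ is nonnegatively graded.

For a cube $b$ from $u$ to $w$, define $g_b:M_{uu}\to M_{ww}$ by $mb^*=b^*g_b(m)$. It preserves degrees and units. If consecutive edges $b',b''$ form half of the boundary of a square $b$, then $b'^*b''^*=\pm b^*$, and so $g_b=g_{b''}g_{b'}$. Any two directed edge paths in $B$ with the same ends are related by moves across squares. So the composite of the $g$'s along a directed path from $w$ to $\one$ is independent of the path.

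Choose a functional $\ell_\one$ on $M_{\one\one}$ which vanishes in positive degrees and takes the unit to $1$. Let $\ell_w$ be its pullback to $M_{ww}$ along such a path. Define $r(b^*m)=\ell_w(m)b^*$ for $m\in M_{ww}$. Then $r:M\to A$ is a retraction of $A$-bimodules.

The differential of $A$ is the graded commutator with some $\omega\in A^1$. This holds for the interval, and passes to tensor products and quotients. The derivation $d'=d-[\omega,-]$ of $M$ therefore vanishes on $A$. Thus $d'(b^*m)=\pm b^*d'm$, where $d'm\in M_{ww}$ has positive degree. Hence $rd'=0$, and $rd=r[\omega,-]=[\omega,r(-)]=dr$.
\end{proof}

So for the tower $S^3\to S^2\to\mathrm{pt}$ one cannot take $L_1=\partial\Box^3$. Nor can one take $L_1=\Sing^IS^2$, which contains $\partial\Box^3$, if the part of the model over each cubical subset is to be a sub-dgc.

\subsection{There is no homotopy G-algebra structure}
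Let $R=\mathbb F_2$. Let $X$ have three nondegenerate simplices: a vertex, a $2$-simplex $\sigma$, and a $3$-simplex whose faces $\partial_0$ and $\partial_2$ are $\sigma$ and whose other faces are degenerate. Then $|X|\simeq\Sigma\mathbb{RP}^2$. For the trivial twisting function with fiber $\Q X$, the cochain model is $A=C^*(X)\ox C^*(X)$. Its differential is zero, so $A=H^*(X\times X)$.

\begin{proposition}\label{nohga}
The algebra $A$ has no homotopy G-algebra structure in which $a\smile_1a=Sq^1a$ for all $a\in A^2$.
\end{proposition}

\begin{proof}
In the notation of \cite[\S7]{KS}, every homotopy G-algebra over $\mathbb F_2$ satisfies
\[
E_{2,1}(a,a';cc')=E_{2,1}(a,a';c)\,c'+(a\smile_1c)(a'\smile_1c')+c\,E_{2,1}(a,a';c').
\]
Let $x,y\in A^2$ be the generators coming from the two factors. Since $A$ is commutative, the equality $E_{2,1}(x,y;xy)=E_{2,1}(x,y;yx)$ gives
\[
(x\smile_1x)(y\smile_1y)=(x\smile_1y)(y\smile_1x).
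\]
The left side is $Sq^1x\cdot Sq^1y\ne0$. The hypothesis for $a=x+y$ gives $x\smile_1y=y\smile_1x$. So the right side is the square of an element of $A^3$. But $A^3$ is spanned by $Sq^1x$ and $Sq^1y$, whose squares vanish. This is a contradiction.
\end{proof}

Algebras over the surjection operad are homotopy G-algebras \cite{BF}. So that operad cannot replace $\E$ in our models, even for a trivial bundle over a simply connected base. This complements \cite{Fr1}, where the tensor product of two homotopy G-algebras is given the weaker structure of a Hirsch algebra.

\end{document}
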